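\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tri}{tri}

\title{Necessary and Sufficient LMI Conditions for the Robustness of Constant-Delay Linear Predictor Feedback with Respect to Uncertain Time-Varying Input Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the amplitudes of variation of an uncertain input delay under which a constant-delay predictor feedback remains exponentially stabilizing. We construct a sequence of LMIs which is necessary and sufficient for robust stability with a prescribed decay rate, and we prove that no single LMI with polynomial data has this property. We also determine the exact $L^2$ gain of the fast-varying delay operator, whose square was known to lie between $3/2$ and $7/4$. This yields a small LMI which enlarges the margin of Lhachemi, Prieur, and Shorten by more than $13\%$. The characterization is extended to boundary control systems, with no diagonal structure. For these systems, the bound on the rate of variation of the delay can be dropped if and only if an admissibility condition holds.
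\end{abstract}

\noindent\textbf{Keywords:} Time-varying delay; Predictor feedback; Robust stability; LMIs; PDEs; Boundary control.

\section{Introduction}

Predictor feedback, which goes back to the reduction method of Artstein~\cite{artstein}, stabilizes a Linear Time-Invariant (LTI) plant with input delay by feeding back a forecast of its state. It applies to unstable plants, to long delays~\cite{krstic}, and to the boundary control of partial differential equations~\cite{prieur}. In practice the forecast is computed from a nominal delay $D_0$, whereas the actual delay $D(t)$ is only known to satisfy $|D(t)-D_0|\le\delta$. The question is then to find the values of $\delta$ for which stability is preserved.

Robustness to variations that are small in amplitude and in rate was established in~\cite{bekiaris}. The restriction on the rate was removed in~\cite{karafyllis} by a small gain argument. Less conservative conditions, in the form of Linear Matrix Inequalities (LMIs), were given in~\cite{selivanov} and by Lhachemi, Prieur, and Shorten~\cite{LPS}, whose work is our starting point. Other sufficient conditions follow from the general theory of fast-varying delays, either through richer Lyapunov-Krasovskii functionals~\cite{seuret} or through input-output methods~\cite{fridman,shustin,talitckii}. For constant delays, a sequence of LMIs is known to be necessary as well~\cite{bajodek}. For time-varying delays, converse Lyapunov theorems are available~\cite{haidar}, but we know of no necessary and sufficient LMI condition.

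The first contribution of this paper concerns LTI plants. The LMI of~\cite{LPS} amounts to bounding the squared $L^2$ gain of a delay operator by $2\delta^2$. Shustin and Fridman~\cite{shustin} lowered the constant to $7/4$ and showed that it cannot be less than $3/2$. We identify the best constant $\Lambda\in(1.53,1.55)$ in Theorem~\ref{thm:gain}, and deduce in Theorem~\ref{thm:lmi} an LMI that improves on~\cite{LPS} for every plant. Our main result, Theorem~\ref{thm:exact}, then removes all conservatism: the closed-loop system is robustly stable if and only if one LMI of an explicit sequence is feasible. Proposition~\ref{prop:no} shows that the sequence cannot be replaced by a single LMI with polynomial data.

The second contribution concerns boundary control systems. In~\cite{LPS}, stability is proved for diagonal systems and $\mathcal C^2$ delays, with an overshoot that depends on a bound for $|\dot D|$. This dependence was removed in~\cite{LSP} for $\mathcal C^1$ delays, under a sector condition on the eigenvalues and a small gain condition. Theorem~\ref{thm:pde} gives a necessary and sufficient condition for the conclusion of~\cite{LPS}, without diagonal structure. It also determines exactly when the bound on $|\dot D|$ can be dropped, in which case all measurable delays are allowed.

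Section~\ref{sec:fin} deals with LTI systems and Section~\ref{sec:inf} with boundary control systems. An example is discussed in Section~\ref{sec:ex}, and Section~\ref{sec:ccl} concludes.

\medskip\noindent\textbf{Notation.} The field $\K$ is $\R$ or $\mathbb C$. Vectors carry the Euclidean norm and matrices the induced norm. We write $M^*$ for the adjoint, $M^{\otimes q}$ for the $q$-th Kronecker power, $\one_\Omega$ for the indicator of a set $\Omega$, and $a_+=\max(a,0)$. As in~\cite{LPS}, a \emph{transition signal over $[0,t_0]$} is a continuous $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[t_0,\infty)$. Given $0<\delta<D_0$, we set $r=D_0+\delta$ and denote by $\mathcal D_\delta$ the set of measurable functions $D:\R_+\to[D_0-\delta,D_0+\delta]$. The letter $C$ denotes constants that are independent of time, of the initial condition, and of $D$.

\section{Delay-robustness of predictor feedback for LTI systems}\label{sec:fin}

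\subsection{Problem setting and existing results}

Let $A\in\K^{n\times n}$, $B\in\K^{n\times m}$, and $K\in\K^{m\times n}$ be such that $M\triangleq A+BK$ is Hurwitz, and set $N\triangleq e^{D_0A}BK$. Let $\varphi$ be a transition signal over $[0,t_0]$. For $D\in\mathcal D_\delta$, the closed-loop system is
\begin{equation}\label{eq:cl}
\begin{aligned}
\dot x(t)&=Ax(t)+Bu(t-D(t)), & x(0)&=x_0,\quad u|_{[-r,0]}=0,\\
u(t)&=\varphi(t)Kz(t), & z(t)&=e^{D_0A}x(t)+\int_{t-D_0}^te^{(t-s)A}Bu(s)\diff s .
\end{aligned}
\end{equation}
The Artstein variable $z$ satisfies $z(0)=e^{D_0A}x_0$ and, almost everywhere,
\begin{equation}\label{eq:zphi}
\dot z(t)=(A+\varphi(t)BK)z(t)+N\{[\varphi z](t-D(t))-[\varphi z](t-D_0)\}.
\end{equation}
For $t\ge t_1\triangleq t_0+r$, this becomes
\begin{equation}\label{eq:z}
\dot z(t)=Mz(t)+N\{z(t-D(t))-z(t-D_0)\}.
\end{equation}
Existence and uniqueness follow from the method of steps. By Gronwall's lemma and dominated convergence, solutions converge locally uniformly when the delays converge almost everywhere.

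We say that \eqref{eq:cl} is \emph{$\kappa$-stable} if $\|x(t)\|+\|u(t)\|\le Ce^{-\kappa t}\|x_0\|$ for all $t\ge0$, $x_0\in\K^n$, and $D\in\mathcal D_\delta$. We say that \eqref{eq:z} is $\kappa$-stable if its solution with continuous history $\phi$ on $[-r,0]$ satisfies $\|z(t)\|\le Ce^{-\kappa t}\|\phi\|_\infty$ for all $t\ge0$, $\phi$, and $D\in\mathcal D_\delta$. \emph{Robustly stable} means $\kappa$-stable for some $\kappa>0$.

\begin{thm}[\cite{LPS}]\label{thm:old}
Let $\K=\R$. For $n\times n$ matrices $P_1,Q\succ0$ and $P_2,P_3$, let $\Theta(\delta,\kappa)$ be the symmetric matrix of the quadratic form in $(a,b,c)\in\R^{3n}$
\begin{equation}\label{eq:theta}
2\kappa a^*P_1a+2a^*P_1b+2\delta b^*Qb-\delta e^{-2\kappa D_0}c^*Qc+2(P_2a+P_3b)^*(Ma-b+\delta Nc).
\end{equation}
If $\Theta(\delta,0)\prec0$ is feasible, then \eqref{eq:cl} is exponentially stable, uniformly over the continuous delays of $\mathcal D_\delta$.
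\end{thm}

The mismatch term in \eqref{eq:z} is the integral of $\dot z$ over an interval of length at most $\delta$. Following~\cite{fridman,shustin}, one therefore looks for the smallest $c$ such that
\begin{equation}\label{eq:gain}
\int_\R\ \sup_{|\theta|\le\delta}\Big\|\int_t^{t+\theta}v(s)\diff s\Big\|^2\diff t\le c\,\delta^2\int_\R\|v(t)\|^2\diff t\qquad\text{for all }v\in L^2(\R;\K^n).
\end{equation}
It is shown in~\cite{shustin} that $3/2\le c\le7/4$.

\subsection{Preliminary results}

\subsubsection{The exact gain of the delay operator}

In this part, $x$ and $y$ are real variables. Let $\tri(x)=(1-|x|)_+$, and define on $L^2(\R)$ the operators $\T f=\tri*f$ and $(Jv)(x)=\int_x^{x+1}v$. Then $JJ^*=J^*J=\T$ and $\|\T\|=1$. A \emph{weight} is a measurable $w:\R\to[0,2]$. We set
\[
\lambda(w)=\|\sqrt w\,J\|^2=\|\sqrt w\,\T\sqrt w\|,\qquad \Lambda\triangleq\lambda(1+\one_I),\qquad I=[-\tfrac12,\tfrac12].
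\]
The quantity $\lambda(w)$ is nondecreasing in $w$ and invariant under translations and reflections. Moreover, $\lambda(w)\le L$ if and only if
\[
\mathcal E_w(f)\triangleq\langle f,\T f\rangle-L\int f^2/w\le0
\]
for all nonnegative $f\in\sqrt w\,L^2(\R)$, with the convention $0/0=0$.

\begin{lem}\label{lem:value}
$\Lambda$ is the only $L>1$ for which $\mathcal K_L=\sum_{p\ge1}L^{-p}\one_I\T^p\one_I$ has norm one as an operator on $L^2(I)$. It satisfies $1.53<\Lambda<1.55$.
\end{lem}

\begin{proof}
For $L>1$, the inequality $\Lambda\le L$ reads $J^*\one_IJ\preceq L-\T$. This is equivalent to $\|\one_IJ(L-\T)^{-1}J^*\one_I\|\le1$, that is, to $\|\mathcal K_L\|\le1$ (the Birman-Schwinger principle). As $\|\mathcal K_L\|$ is continuous and decreasing in $L$, it suffices to show that $\|\mathcal K_{1.53}\|>1>\|\mathcal K_{1.55}\|$.

Let $\beta_p=\tri^{*p}(0)=\frac1\pi\int_\R(\sin y/y)^{2p}\diff y$. The values of $\beta_1,\dots,\beta_7$ are
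\[
1,\quad\tfrac23,\quad\tfrac{11}{20},\quad\tfrac{151}{315},\quad\tfrac{15619}{36288},\quad\tfrac{655177}{1663200},\quad\tfrac{27085381}{74131200}.
\]
By the integral formula, $\beta_p$ and $\beta_p-\beta_{p+1}$ are nonincreasing and $\beta_{p+1}/\beta_p$ is nondecreasing. Hence $0.927^j\beta_7\le\beta_{7+j}\le\beta_7$. We have $\operatorname{tr}\mathcal K_L=\sum_p\beta_pL^{-p}$ and $a\triangleq\langle1,\mathcal K_L1\rangle=\sum_p\beta_{p+1}L^{-p}$. Summing five terms and bounding the rest by a geometric series gives $a>1.002$ for $L=1.53$, which is the first inequality, and $a<0.981$ for $L=1.55$.

Take now $L=1.55$ and split $L^2(I)$ into the constants and their orthogonal complement. As $\mathcal K_L\succeq0$, the second diagonal block has norm at most
\[
\operatorname{tr}\mathcal K_L-a\le\tfrac13L^{-1}+\tfrac7{60}\textstyle\sum_{p\ge2}L^{-p}<0.36 .
\]
The squared norm of the off-diagonal block is the variance on $I$ of the even function $G=\mathcal K_L1$. From $(\T f)''=f(\cdot+1)+f(\cdot-1)-2f$, the function $\T^p\one_I$ has a second derivative bounded by $2$ for $p=1$, and by $5/4$ for $p=2$, hence for all $p\ge2$. Thus $|G''|\le2.76$ and $|G(x)-G(y)|\le1.38\,|x^2-y^2|$. The variance of $x^2$ on $I$ is $1/180$, so that of $G$ is less than $0.011$. Since $0.011<(1-0.981)(1-0.36)$, we get $\|\mathcal K_L\|<1$.
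\end{proof}

The next lemma states that nothing is gained by replacing a stretch of weight $1$ with a stretch of weight $0$ followed by an equally long stretch of weight $2$.

\begin{lem}\label{lem:removal}
Let $L\in(\Lambda,1.55)$, let $w^-$ be a weight vanishing on $\R_+$, and let $w_\tau=2\cdot\one_{(\tau,2\tau)}+\one_{(2\tau,\infty)}$. If $\lambda(w^-+w_0)\le L$, then $\lambda(w^-+w_\tau)\le L$ for all $\tau\in[0,1]$.
\end{lem}

\begin{proof}
Write $f=f^-+f^+\ge0$, with $f^-$ carried by $w^-$ and $f^+$ by $w_\tau$. We must show that
\begin{equation}\label{eq:split}
\mathcal E_{w^-}(f^-)+2\langle\T f^-,f^+\rangle+\mathcal E_{w_\tau}(f^+)\le0 .
\end{equation}
Note that $\lambda(\one_{(-\infty,\tau)}+w_\tau)\le\Lambda<L$.

\emph{Case $\tau\ge2/3$.} Let $f_0(y)=(1-y)\one_{(0,1)}(y)$, so that $\mathcal E_{w_0}(f_0)=11/60-L/3\ge-1/3$. The function $\gamma(s)=(\T f_0)(-s)$ is convex on $\R_+$ with $\gamma(0)=1/3$ and $\gamma'(0)=-1/2$. Hence $\gamma(s)\ge\frac13(1-\frac32s)_+$, and
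\[
(1-\tau-s-t)_+\le3\gamma(s)\gamma(t),\qquad s,t\ge0 .
\]
Set $a^-=\int_0^\infty\gamma(s)f^-(-s)\diff s$ and $a^+=\int_0^\infty\gamma(t)f^+(\tau+t)\diff t$. Then $\langle\T f^-,f^+\rangle\le3a^-a^+$. Testing $\lambda(w^-+w_0)\le L$ on $f^-+3a^-f_0$ gives $\mathcal E_{w^-}(f^-)\le-3(a^-)^2$. Symmetrically, $\lambda(\one_{(-\infty,\tau)}+w_\tau)\le L$ gives $\mathcal E_{w_\tau}(f^+)\le-3(a^+)^2$. The left side of \eqref{eq:split} is thus at most $-3(a^--a^+)^2$.

\emph{Case $\tau\le2/3$.} Fix $f^-$ and set $p=\T f^-$. Since $\lambda(w_\tau)<L$, the equation $Lg_\tau=p+\T(w_\tau g_\tau)$ has a unique solution in $L^2$, given by a Neumann series. It is nonnegative, tends to $0$ at infinity, and is jointly continuous in $(\tau,x)$. The supremum over $f^+$ of the last two terms of \eqref{eq:split} is $\Gamma(\tau)=\int pw_\tau g_\tau$. The symmetry of $\T$ gives $\Gamma(\tau')-\Gamma(\tau)=L\int(w_{\tau'}-w_\tau)g_\tau g_{\tau'}$, whence
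\[
\Gamma'(\tau)=2L\{g_\tau(2\tau)^2-g_\tau(\tau)^2\},\qquad\tau>0 .
\]
As \eqref{eq:split} holds for $\tau=0$, it remains to prove that $g_\tau(2\tau)\le g_\tau(\tau)$ for $0<\tau\le2/3$.

Move the origin to $\tau$. On $\R_+$ we then have $Lg=p+\T(wg)$, where $w=2\cdot\one_{(0,\tau)}+\one_{(\tau,\infty)}$, and where $p$ is convex and vanishes on $[1-\tau,\infty)$. Suppose that $g(\tau)>g(0)$. Normalize $g$ so that its maximum on $[\tau,\infty)$ equals $1$, and let $x_1\ge\tau$ be a point where it is attained.

On $(0,\tau)$ we have $Lg''\ge-4g$ in the sense of distributions, so $g''+\omega^2g\ge0$ with $\omega^2=8/3$. As $\omega\tau<\pi$, the maximum principle gives $g(x)\le\cos(\omega(x-\tau/2))/\cos(\omega\tau/2)$ on $[0,\tau]$. The mean of this bound is $\tan(\omega\tau/2)/(\omega\tau/2)$, which is less than $9/8$ because $\omega\tau/2<0.55$. Therefore $wg\le\one_{\R_+}+e$ for some $e\ge0$ that is supported in $[0,\tau]$, symmetric about $\tau/2$, and of integral $e_0=5\tau/4$. The function $\Psi=\T(\one_{\R_+}+e)$ is nonincreasing on $[1,\infty)$, and
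\[
\Psi(0)=\tfrac12+e_0(1-\tfrac\tau2),\qquad\Psi(x)=1-\tfrac12(1-x)^2+e_0(1-x+\tfrac\tau2)\quad\text{for }\tau\le x\le1 .
\]
Let $b(x)=(1-x/(1-\tau))_+$. For $x,y\ge0$ we have $p(x)\le b(x)p(0)$ by convexity, and $\tri(x-y)\ge\tri(x)\tri(y)\ge b(x)\tri(y)$. Since $L>3/2$ and $b(x_1)<1$, it follows that
\[
\tfrac32(1-b(x_1))<L\{g(x_1)-b(x_1)g(0)\}\le\Psi(x_1)-b(x_1)\Psi(0).
\]
In other words $H(x_1)<0$, where $H=\frac32-\Psi-c_0b$ and $c_0=\frac32-\Psi(0)=1-e_0(1-\frac\tau2)>0$.

We show that $H\ge0$ on $[\tau,\infty)$, a contradiction. For $\tau<x<1-\tau$, we have $H'\ge x-1+e_0+c_0=x+e_0\tau/2>0$. For $\max(\tau,1-\tau)<x<1$, we have $H'=x-1+e_0\ge e_0-\tau>0$. Hence $H$ is nondecreasing on $[\tau,\infty)$. Finally, $H(\tau)=c_0\min(1,\frac\tau{1-\tau})-\tau(1-\frac\tau2)$. This equals $\frac{\tau}{1-\tau}(\frac\tau4+\frac{\tau^2}8)\ge0$ if $\tau\le\frac12$, and $1-\frac94\tau(1-\frac\tau2)\ge0$ if $\frac12\le\tau\le\frac23$.
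\end{proof}

\begin{thm}\label{thm:gain}
The smallest constant in \eqref{eq:gain} is $c=\Lambda$.
\end{thm}

\begin{proof}
By scaling, let $\delta=1$. As in the example of~\cite{shustin}, take $\theta=1$ for $t<0$ and $\theta=-1$ for $t>0$. The left side of \eqref{eq:gain} is then at least $\int(1+\one_{[-1,0]})|Jv|^2$, so $c\ge\Lambda$. For the converse, we may assume that $v$ is scalar, nonnegative, and compactly supported. Fix $L\in(\Lambda,1.55)$. We prove \eqref{eq:gain} with $c=L$.

\emph{Step 1: reduction to weights.} Let $g=Jv$, and let $\chi$ be the indicator of $\{t:g(t)\ge g(t-1)\}$. The left side of \eqref{eq:gain} is
\[
\int\max(g(t),g(t-1))^2\diff t=\int(1-\mu')g^2=\int g^2+\int\mu\,(g^2)',\qquad\mu(x)=\int_x^{x+1}\chi .
\]
The function $\mu$ is $1$-Lipschitz with values in $[0,1]$. On an interval containing the support of $g$, it is a uniform limit of piecewise affine functions with values in $[0,1]$ and slopes $\pm1$. For such a function, $1-\mu'$ equals $2$ on finitely many intervals, which we call \emph{tops}, and vanishes on the \emph{gaps} between them. If the $i$-th top has length $\tau_i$ and $\mu$ equals $\mu_i$ at its left end, the $i$-th gap has length $\theta_i$, where
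\begin{equation}\label{eq:poly}
\tau_i\le\mu_i\le1,\qquad\theta_i=\mu_{i+1}-\mu_i+\tau_i\ge0 .
\end{equation}
It suffices to prove $\lambda(w)\le L$ for every weight $w$ equal to $2$ on such a family of tops and to $0$ elsewhere.

\emph{Step 2: extreme configurations.} Fix the $\tau_i$ and let $(\mu_i)$ vary in the polytope \eqref{eq:poly}. Let each top carry a fixed nonnegative piece of $f$. Then $\int f^2/w$ is constant. The distance between two carried points is affine in $(\mu_i)$, and $\tri$ is convex on $\R_+$. So $\langle f,\T f\rangle$, and hence $\lambda(w)$, is convex in $(\mu_i)$, and we may assume that $(\mu_i)$ is a vertex.

Merge the tops that touch. Each top then has $\mu_i=1$ (type A) or $\mu_i=\tau_i$ (type B), since otherwise it could be moved in both directions. A top of both types is assigned either one. If a B is followed by an A, the gap has length $1$, and $\sqrt w\,\T\sqrt w$ splits there into a direct sum. We may thus assume that all the A's precede all the B's. We increase $w$ by giving it the value $1$ on the two unbounded intervals outside the tops.

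\emph{Step 3: removal of tops.} If a B follows a B, the gap between them has the length of the second. By Lemma~\ref{lem:removal}, it suffices to treat the weight in which the last gap and the last top are replaced by the value $1$. Repeating this, and arguing symmetrically for the A's, we are left with at most one top of each type. If only one top remains, then $\lambda(w)\le\Lambda$. Otherwise, the tops are $(-\tau_1,0)$ and $(\theta,\theta+\tau_2)$, with $\theta=\tau_1+\tau_2-1\le\min(\tau_1,\tau_2)$.

\emph{Step 4: polarization.} We use the two-point rearrangement of~\cite{baernstein}. Let $\bar x=\tau_2-x$. For $x<\tau_2/2$, define $f^\sharp(x)=\max(f(x),f(\bar x))$ and $f^\sharp(\bar x)=\min(f(x),f(\bar x))$. As $\tri(x-y)\ge\tri(x-\bar y)$ for $x,y<\tau_2/2$, we have $\langle f,\T f\rangle\le\langle f^\sharp,\T f^\sharp\rangle$. We also have $\int(f^\sharp)^2/w^\sharp\le\int f^2/w$, because the larger value of $f$ is now paired with the larger value of $w$. Hence $\lambda(w)\le\lambda(w^\sharp)$.

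The weight $w^\sharp$ is obtained by reflecting $w$ on $(0,\tau_2)$ and leaving it unchanged elsewhere. It has a top of length $1$, followed by a gap and a top which both have length $\theta$. A last application of Lemma~\ref{lem:removal} gives $\lambda(w^\sharp)\le L$.
\end{proof}

\subsubsection{Reduction to the Artstein variable}

The closed-loop system starts from a finite-dimensional set of initial conditions. To obtain necessary conditions, we must show that it nevertheless excites all the dynamics of \eqref{eq:z}.

We use the Berger-Wang formula for compact operators~\cite{shulman}, \cite[Thm~1.3]{morris}. It states that, if $\mathcal U$ is a nonempty norm-precompact set of compact operators on a Banach space, and $\mathcal U^j$ is the set of products of $j$ of its elements, then
\begin{equation}\label{eq:bw}
\lim_{j\to\infty}\ \sup_{U\in\mathcal U^j}\|U\|^{1/j}=\limsup_{j\to\infty}\ \sup_{U\in\mathcal U^j}\varrho(U)^{1/j},
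\end{equation}
where $\varrho$ is the spectral radius. This formula was applied to delay-independent stability in~\cite{leishman}.

\begin{lem}\label{lem:red}
Let $\sigma>0$.
\begin{enumerate}
\item[(i)] If \eqref{eq:z} is $\sigma$-stable, then so is \eqref{eq:cl}, and $\|z(t)\|\le Ce^{-\sigma t}\|x_0\|$.
\item[(ii)] If $\|x(t)\|+\|u(t)\|=O(e^{-\sigma t})$ for each $x_0$ and each eventually periodic $\mathcal C^\infty$ delay $D\in\mathcal D_\delta$, then \eqref{eq:z} is $\sigma'$-stable for all $\sigma'<\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Gronwall's lemma applied to \eqref{eq:zphi} gives $\|z\|\le C\|x_0\|$ on $[0,t_1]$, and \eqref{eq:z} applies afterwards. The estimates of $u$ and $x$ follow from the second line of \eqref{eq:cl}.

(ii) Let $\mathcal X=\mathcal C^0([-r,0];\K^n)$, write $z_t=z(t+\cdot)\in\mathcal X$, and let $U_D:\phi\mapsto z_r$ be the solution operator of \eqref{eq:z} over $[0,r]$. Let $\mathcal R$ be the closed span of the histories $z_t$, $t\ge t_1$, of all the solutions of \eqref{eq:cl}. This space is invariant under the evolution \eqref{eq:z} for any delay.

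\emph{Step 1: $U_D\mathcal X\subset\mathcal R$ for all $D$.} If $D=D_0$ on $[0,t_1]$, then \eqref{eq:zphi} is a linear ODE on this interval. So $z_{t_1}=e^{M\cdot}\xi$, where $\xi\in\K^n$ can be chosen freely through $x_0$. Let $0<\tau\le D_0-\delta$, let $\Omega\subset[0,\tau]$ be measurable, and continue with $D(t_1+s)=D_0+\delta\one_\Omega(s)$. For $0\le s\le\tau$,
\begin{equation}\label{eq:probe}
z(t_1+s-D(t_1+s))-z(t_1+s-D_0)=\one_\Omega(s)e^{Ms}\xi',\qquad\xi'=(e^{-\delta M}-I)e^{-D_0M}\xi .
\end{equation}
The vector $\xi'$ is arbitrary because $M$ is Hurwitz, so these functions span a dense subspace of $L^1(0,\tau;\K^n)$. Subtracting the solution with $\Omega=\emptyset$, we see that $\mathcal R$ contains the history at time $\tau$ of the solution of $\dot y=My+N\zeta$ with zero past, for every $\zeta\in L^1(0,\tau;\K^n)$.

Now let $\phi\in\mathcal X$. As $e^{M\cdot}\phi(0)\in\mathcal R$, we may assume that $\phi(0)=0$. On $[0,r]$, the solution with history $\phi$ coincides with the solution with zero past of \eqref{eq:z} forced by a term $N\zeta$, with $\zeta$ bounded. Split $\zeta$ into pieces supported on intervals of length at most $D_0-\delta$. The response to each piece lies in $\mathcal R$ at the end of its interval, and stays there by invariance. Hence $U_D\phi\in\mathcal R$.

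\emph{Step 2: periodic delays.} Let $\mathcal U$ be the set of the $U_D$ for which $D$ is $\mathcal C^\infty$ and equal to $D_0$ near $0$ and near $r$. These operators map $\mathcal X$ into the Lipschitz functions with a uniform bound, so they are compact. Suppose that some $U\in\mathcal U^j$ has an eigenvalue $\nu$ with $|\nu|>e^{-\sigma jr}$. There is then a nonzero continuous complex-valued linear functional $f$ on $\mathcal X$ with $fU=\nu f$.

Let $z_t$, $t\ge t_1$, be a history of \eqref{eq:cl} produced by a smooth delay equal to $D_0$ near $t$. Extend this delay by periodic repetition of the one defining $U$. The hypothesis gives $\nu^if(z_t)=f(U^iz_t)=O(e^{-\sigma ijr})$ as $i\to\infty$, so $f(z_t)=0$. Every delay is an almost everywhere limit of such smooth ones, hence $f$ vanishes on $\mathcal R$. By Step~1, $\nu f=fU=0$, which is absurd.

\emph{Step 3: uniformity.} The embeddings $\mathrm{Lip}\subset\mathcal C^{1/2}\subset\mathcal X$ are compact. The operators of $\mathcal U$ are therefore equicontinuous on the $\mathcal X$-compact unit ball of the H\"older space $\mathcal C^{1/2}$, and they map it into a fixed compact subset of $\mathcal C^{1/2}$. By Ascoli's theorem, $\mathcal U$ is a norm-precompact set of compact operators on $\mathcal C^{1/2}$. By Step~2 and \eqref{eq:bw}, the elements of $\mathcal U^j$ have norm at most $Ce^{-\sigma'jr}$ on $\mathcal C^{1/2}$. The same holds on $\mathcal X$, since the first factor maps $\mathcal X$ into $\mathcal C^{1/2}$. The bound extends to all delays by approximation, and to intermediate times by Gronwall's lemma.
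\end{proof}

\subsection{Robustness of constant-delay predictor feedback with respect to time-varying input delays}

We begin with a small LMI. For $n\times n$ matrices $P,Q\succ0$, let
\[
\Xi(\delta,\kappa)=\begin{bmatrix}M^*P+PM+2\kappa P&PN\\N^*P&-Q\end{bmatrix}+\Lambda\delta^2e^{2\kappa r}\begin{bmatrix}M^*\\N^*\end{bmatrix}Q\begin{bmatrix}M&N\end{bmatrix}.
\]
In computations, $\Lambda$ may be replaced by $1.55$.

\begin{thm}\label{thm:lmi}
If $\Xi(\delta,\kappa)\preceq0$ is feasible with $\kappa>0$, then \eqref{eq:cl} is $\kappa$-stable. In particular, \eqref{eq:cl} is robustly stable if $\Xi(\delta,0)\prec0$ is feasible. Moreover, if $\Theta(\delta,\kappa)\preceq0$ (resp.\ $\prec0$) is feasible, then $\Xi(\delta',\kappa)\preceq0$ (resp.\ $\prec0$) is feasible for every $\delta'\in(0,D_0)$ such that
\begin{equation}\label{eq:compare}
\delta'e^{\kappa\delta'}\le\sqrt{2/\Lambda}\;\delta,\qquad\text{where }\sqrt{2/\Lambda}>1.135 .
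\end{equation}
\end{thm}

\begin{proof}
Let $z$ solve \eqref{eq:z} with history $\phi$. Set $d(t)=z(t-D(t))-z(t-D_0)$ and $c=\Lambda\delta^2e^{2\kappa r}$. Fix $T>r$, and let $v(s)=e^{\kappa s}\|Q^{1/2}\dot z(s)\|\one_{[0,T]}(s)$. For $r\le t\le T$, we have $e^{\kappa t}\|Q^{1/2}d(t)\|\le e^{\kappa r}\big|\int_{t-D_0}^{t-D(t)}v\big|$. Theorem~\ref{thm:gain} yields
\[
\int_r^Te^{2\kappa t}d^*Qd\diff t\le c\int_0^Te^{2\kappa t}\dot z^*Q\dot z\diff t .
\]
The LMI gives $\frac{\diff}{\diff t}(e^{2\kappa t}z^*Pz)\le e^{2\kappa t}(d^*Qd-c\,\dot z^*Q\dot z)$. Integrating over $[r,T]$,
\[
e^{2\kappa T}z(T)^*Pz(T)\le e^{2\kappa r}z(r)^*Pz(r)+c\int_0^re^{2\kappa t}\dot z^*Q\dot z\diff t\le C\|\phi\|_\infty^2 .
\]
We conclude by Lemma~\ref{lem:red}(i). The second assertion follows by continuity in $\kappa$.

For the last one, restrict \eqref{eq:theta} to $b=Ma+\delta Nc$, and use the variables $(a,\delta c)$. The result is the form of $\Xi$ for the matrices $P_1$ and $e^{-2\kappa D_0}Q/\delta$, with $2\delta^2e^{2\kappa D_0}$ in place of $\Lambda\delta^2e^{2\kappa r}$. Under \eqref{eq:compare}, the corresponding coefficient of $\Xi(\delta',\kappa)$ is no larger.
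\end{proof}

We now construct the exact conditions. They combine three known devices: the time discretization of delay equations~\cite{insperger}, the representation of a discrete time-varying delay as a switched system~\cite{hetel}, and the tensor lifts used to approximate joint spectral radii~\cite{blondel,parrilo}. What has to be proved is that the discretization error can be absorbed in both directions, uniformly over the delays.

Let $\kappa\ge0$, $\ell=\|M\|+2\|N\|$, and $\ell_\kappa=\ell e^{2\kappa r}$. For an integer $k\ge1$, set
\[
h=r/k,\qquad q=k^2,\qquad\rho_k=e^{-\kappa h}-2\sqrt k\,\ell_\kappa^2h^2,\qquad G_k=\{D_0-\delta\}\cup\big(h\mathbb N\cap[D_0-\delta,r]\big).
\]
The set $G_k$ has at most $k+1$ elements. For $\xi=(\xi^0,\dots,\xi^k)\in(\K^n)^{k+1}$ and $d\in[0,r]$, let $E(d)\xi$ be the value at $d$ of the piecewise affine interpolant of the points $(ih,\xi^i)$. Let $E=E(0)$, and define the matrix $F(d)$ by
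\[
F(d)\xi=\big(\xi^0+hM\xi^0+hN\{E(d)-E(D_0)\}\xi,\ \xi^0,\ \dots,\ \xi^{k-1}\big).
\]
We say that $\mathcal L_k(\delta,\kappa)$ is \emph{feasible} if $h\ell_\kappa<1/2$ and $\rho_k>0$, which holds for all large $k$, and if there is a Hermitian matrix $P$ such that
\begin{equation}\label{eq:Lk}
(E^*E)^{\otimes q}\preceq P\preceq k^qI,\qquad\big(F(d)^{\otimes q}\big)^*PF(d)^{\otimes q}\preceq\rho_k^{2q}P\quad\text{for all }d\in G_k .
\end{equation}
This is a finite system of LMIs in the single unknown $P$. The following is our main result.

\begin{thm}\label{thm:exact}
For $0<\delta<D_0$ and $\kappa\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The closed-loop system \eqref{eq:cl} is $\sigma$-stable for some $\sigma>\kappa$.
\item[(b)] There is $\sigma>\kappa$ such that $\|x(t)\|+\|u(t)\|=O(e^{-\sigma t})$ for each $x_0$ and each eventually periodic $\mathcal C^\infty$ delay $D\in\mathcal D_\delta$.
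\item[(c)] $\mathcal L_k(\delta,\kappa)$ is feasible for all large $k$.
\item[(d)] $\mathcal L_k(\delta,\kappa)$ is feasible for some $k$.
\end{enumerate}
In particular, the supremum of the $\delta$ for which $\mathcal L_k(\delta,0)$ is feasible converges from below, as $k\to\infty$, to the supremum of the $\delta\in(0,D_0)$ for which \eqref{eq:cl} is robustly stable.
\end{thm}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are immediate. The last assertion follows from the equivalence and from the monotonicity of $\mathcal D_\delta$ in $\delta$.

\emph{(d)$\Rightarrow$(a).} Testing \eqref{eq:Lk} on the vectors $\xi^{\otimes q}$ gives
\begin{equation}\label{eq:prod}
\|EF_j\cdots F_1\|\le\sqrt k\,\rho_k^j,\qquad j\ge0,
\end{equation}
for all $F_i\in F(G_k)$. By convexity in each factor, \eqref{eq:prod} holds for all $F_i$ in the convex hull of $F(G_k)$. This hull contains $F(d)$ for every $d\in[D_0-\delta,r]$, since $F$ is affine between consecutive points of $G_k$.

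Let $z$ solve \eqref{eq:z} with history $\phi$, so that $\|\dot z(t)\|\le\ell\|z_t\|_\infty$. Let $\xi_j=(z(jh),z(jh-h),\dots,z(jh-r))$. For $j\ge k$, let $S_j$ be the Lipschitz constant of $z$ on $[jh-r,jh+h]$. Then $\|z(jh+s-d)-E(d)\xi_j\|\le(s+h/2)S_j$ for $s\in[0,h]$ and $d\in[0,r]$. Integrating \eqref{eq:z} over one step, we obtain
\[
\xi_{j+1}=F_j\xi_j+E^*e_j,\qquad F_j=\frac1h\int_{jh}^{jh+h}F(D(t))\diff t,\qquad\|e_j\|\le\ell h^2S_j\le\ell^2h^2\max_{[jh-2r,\,jh+h]}\|z\| .
\]
Let $\sigma>\kappa$ be such that $\rho_k<e^{-\sigma h}$. Fix $T>r$ and set $W=\max_{[-r,T]}e^{\sigma t}\|z(t)\|$. For $r\le jh\le T$, variation of constants and \eqref{eq:prod} give
\[
e^{\sigma jh}\|z(jh)\|\le C\|\phi\|_\infty+\frac{\sqrt k\,\ell^2h^2e^{2\sigma r}}{e^{-\sigma h}-\rho_k}\,W .
\]
For $jh\le t\le\min(jh+h,T)$, we also have $e^{\sigma t}\|z(t)-z(jh)\|\le h\ell e^{\sigma(r+h)}W$. With Gronwall's lemma on $[0,r]$, this yields
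\[
W\le C\|\phi\|_\infty+\vartheta(\sigma)W,\qquad\vartheta(\sigma)=\frac{\sqrt k\,\ell^2h^2e^{\sigma(2r+h)}}{e^{-\sigma h}-\rho_k}+h\ell e^{\sigma(r+h)} .
\]
As $\vartheta(\kappa)\le1/2+h\ell_\kappa<1$, we can choose $\sigma>\kappa$ with $\vartheta(\sigma)<1$. Then $W\le C\|\phi\|_\infty$ for all $T$, and Lemma~\ref{lem:red}(i) gives (a).

\emph{(b)$\Rightarrow$(c).} By Lemma~\ref{lem:red}(ii), \eqref{eq:z} is $\sigma_2$-stable for some $\sigma_2>\kappa$. Fix $\sigma_1\in(\kappa,\sigma_2)$. In what follows, the constants do not depend on $k$. The fundamental matrix of \eqref{eq:z} satisfies $\|\Phi_D(t,s)\|\le Ce^{-\sigma_2(t-s)}$, because its columns are solutions with continuous and uniformly bounded histories at time $s+r$.

Let $d_0,d_1,\ldots\in G_k$, let $\xi_0$ be arbitrary, and let $\xi_{j+1}=F(d_j)\xi_j$. Let $y$ be the piecewise affine function on $[-r,\infty)$ with $\xi_j=(y(jh),\dots,y(jh-r))$, and set $D=d_j$ on $[jh,jh+h)$. On this interval,
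\[
\dot y=My(jh)+N\{y(jh-d_j)-y(jh-D_0)\}.
\]
Hence $\|y\|\le e^{2\ell r}\|\xi_0\|$ on $[-r,2r]$. For $t\ge2r$, the function $y$ solves \eqref{eq:z} up to a forcing term of norm at most $\ell^2h\max_{[t-3r,t]}\|y\|$. By the variation of constants formula~\cite[Chap.~6]{hale} from time $2r$, the quantity $W=\max_{[-r,T]}e^{\sigma_1t}\|y(t)\|$ satisfies $W\le C\|\xi_0\|+ChW$. There is therefore a constant $C_1$ such that, for all large $k$ and all $j\ge0$,
\[
\|EF(d_{j-1})\cdots F(d_0)\|\le C_1e^{-\sigma_1jh}.
\]
For a word $\mathbf d\in G_k^j$, let $F_{\mathbf d}$ denote the above product of $j$ factors, and define
\[
P=\sum_{j\ge0}\rho_k^{-2qj}\sum_{\mathbf d\in G_k^j}\big(F_{\mathbf d}^*E^*EF_{\mathbf d}\big)^{\otimes q}.
\]
Since $\rho_k=e^{-\kappa h}-O(k^{-3/2})$, we have for large $k$
\[
|G_k|\,\big(e^{-\sigma_1h}/\rho_k\big)^{2q}\le(k+1)e^{-(\sigma_1-\kappa)rk}\le\tfrac12 .
\]
The series thus converges, and $\|P\|\le2C_1^{2q}\le k^q$ for large $k$. Its term $j=0$ is $(E^*E)^{\otimes q}$. Finally, $\rho_k^{-2q}(F(d)^{\otimes q})^*PF(d)^{\otimes q}$ is the part of the series formed by the words with $d_0=d$. Hence \eqref{eq:Lk} holds.
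\end{proof}

One would prefer a single LMI, such as $\Theta(\delta,0)\prec0$, to be necessary and sufficient. This is impossible.

\begin{prop}\label{prop:no}
Let $\K=\R$ and $n=m=2$. There is no finite system of LMIs, with coefficients polynomial in $(M,N,D_0,\delta)$, whose feasibility is equivalent to the robust stability of \eqref{eq:cl}.
\end{prop}

\begin{proof}
Suppose there is one. By the Tarski-Seidenberg theorem, the set $\mathcal S$ of the data for which it is feasible is semialgebraic. The number of connected components of $\{D_0:(M,N,D_0,\delta)\in\mathcal S\}$ is then bounded independently of $(M,N,\delta)$; see~\cite{bochnak}.

Identify $\R^2$ with $\mathbb C$, and take $\delta=\pi$, $M=\ii-\epsilon$, and $N=\epsilon$. For fixed $D_0$ and small $\epsilon>0$, the equation $be^{-D_0b}=\epsilon e^{-D_0M}$ has a solution $b$. These data thus arise from $(A,B,K)=(M-b,1,b)$. By Lemma~\ref{lem:red}, \eqref{eq:cl} is robustly stable if and only if \eqref{eq:z} is. With $z=e^{\ii t}y$, the latter equation reads
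\[
\dot y(t)=\epsilon\big\{-y(t)+e^{-\ii D(t)}y(t-D(t))-e^{-\ii D_0}y(t-D_0)\big\}.
\]
If $D_0$ is an even multiple of $\pi$, then for $t\ge r$ we have $\dot y=\epsilon(e^{-\ii D}-2)y+O(\epsilon^2)\max_{[t-2r,t]}|y|$. So $\frac{\diff}{\diff t}|y|^2\le-2\epsilon|y|^2+C\epsilon^2\max_{[t-2r,t]}|y|^2$, and Halanay's inequality~\cite{halanay} gives robust stability for small $\epsilon$. If $D_0$ is an odd multiple of $\pi$, the constant delay $D=r$ gives $\dot y=\epsilon\{-y(t)+y(t-r)+y(t-D_0)\}$, which has a positive real characteristic root.

For any integer $p$ and small enough $\epsilon$, stability and instability therefore alternate along $D_0=2\pi,3\pi,\dots,p\pi$. This contradicts the bound on the number of components.
\end{proof}

\begin{rem}
The size of \eqref{eq:Lk} grows very quickly with $k$, so Theorem~\ref{thm:exact} is a characterization rather than a practical algorithm. The condition meant for computation is Theorem~\ref{thm:lmi}. The constant $\Lambda$ is optimal in \eqref{eq:gain}; we do not claim that it is the smallest constant for which Theorem~\ref{thm:lmi} holds.
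\end{rem}

\subsection{Applications}

The table below concerns the three examples of~\cite{LPS}, with $D_0=1$ and $\kappa=0.2$. Its first column contains the values of $\delta$ reported there as feasible for $\Theta$. The other two columns are deduced from the first through \eqref{eq:compare}, without solving any further LMI. They use the constant $7/4$ of~\cite{shustin} and the bound $\Lambda<1.55$, respectively.
\begin{center}
\begin{tabular}{lccc}
\hline
 & \cite{LPS} & Constant $7/4$ & Theorem~\ref{thm:lmi}\\
\hline
Second-order plant & 0.0780 & 0.0820 & 0.0870\\
Third-order plant & 0.0796 & 0.0836 & 0.0888\\
Reaction-diffusion equation & 0.260 & 0.263 & 0.279\\
\hline
\end{tabular}
\end{center}

\section{Extension to the feedback stabilization of infinite-dimensional systems}\label{sec:inf}

\subsection{Problem setting}

On a Hilbert space $\mathcal H$ over $\K$, we consider
\begin{equation}\label{eq:bcs}
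\dot X(t)=\mathcal AX(t),\qquad\mathcal BX(t)=\tilde u(t)\triangleq u(t-D(t)),\qquad X(0)=X_0,
\end{equation}
where $(\mathcal A,\mathcal B)$ is a boundary control system~\cite{curtain}. This means that the restriction $\mathcal A_0$ of $\mathcal A$ to $D(\mathcal A)\cap\ker\mathcal B$ generates a $C_0$-semigroup $S$, and that there is a linear lifting operator $\mathcal J:\K^m\to D(\mathcal A)\subset D(\mathcal B)$ with $\mathcal B\mathcal J=I$.

\begin{assum}\label{as:1}
There are $\alpha>0$ and a bounded finite-rank projection $\Pi$, commuting with every $S(t)$, such that $\|S(t)(I-\Pi)\|\le Ce^{-\alpha t}$ for all $t\ge0$.
\end{assum}

In~\cite{LPS}, $\mathcal A_0$ is a Riesz spectral operator with $\operatorname{Re}\lambda_i\le-\alpha$ for $i>N_0$. Assumption~\ref{as:1} then holds with the spectral projection on the first $N_0$ modes.

\subsection{Spectral decomposition and dynamics of the closed-loop system}

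Define $\mathcal C=(\mathcal A\mathcal J)^*-\mathcal J^*\mathcal A_0^*$ on $D(\mathcal A_0^*)$. A classical solution of \eqref{eq:bcs} satisfies $X-\mathcal J\tilde u\in D(\mathcal A_0)$. Hence $\frac{\diff}{\diff t}\langle X,\psi\rangle=\langle X,\mathcal A_0^*\psi\rangle+\langle\tilde u,\mathcal C\psi\rangle$, and
\begin{equation}\label{eq:weak}
\langle X(t),\psi\rangle=\langle S(t)X_0,\psi\rangle+\int_0^t\langle\tilde u(s),\mathcal CS^*(t-s)\psi\rangle\diff s\qquad\text{for all }\psi\in D(\mathcal A_0^*).
\end{equation}
For less regular data, we take \eqref{eq:weak} as the definition of the solution. It determines $X(t)\in\mathcal H$ as soon as its right side is bounded by a multiple of $\|\psi\|$.

Write $\Pi=\sum_{i=1}^n\langle\cdot,\psi_i\rangle\phi_i$ with biorthogonal families $(\phi_i)$ and $(\psi_i)$. Their spans are finite-dimensional and invariant under $S$ and $S^*$, respectively, so $\phi_i\in D(\mathcal A_0)$ and $\psi_i\in D(\mathcal A_0^*)$. The vector $x=(\langle X,\psi_i\rangle)_i$ satisfies the truncated model $\dot x=Ax+B\tilde u$, with $A_{ij}=\langle\mathcal A_0\phi_j,\psi_i\rangle$ and $(Bv)_i=\langle v,\mathcal C\psi_i\rangle$.

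\begin{assum}\label{as:2}
The pair $(A,B)$ is stabilizable, and $K$ is such that $A+BK$ is Hurwitz.
\end{assum}

We apply the feedback \eqref{eq:cl}, with a transition signal of class $\mathcal C^1$. For every $D\in\mathcal D_\delta$, the signals $x$, $z$, and $u$ are those of Section~\ref{sec:fin}, with $\|x_0\|\le C\|X_0\|$. The state $X$ is then given by \eqref{eq:weak}.

\subsection{Exponential stability of the closed-loop system}

We study the estimate
\begin{equation}\label{eq:est}
\|X(t)\|+\|u(t)\|\le C_2e^{-\eta t}\|X_0\|,\qquad t\ge0 .
\end{equation}
The role of the rate of variation of the delay is governed by the condition
\begin{equation}\label{eq:adm}
\int_0^1\|K^*\mathcal CS^*(s)\psi\|\diff s\le C\|\psi\|\qquad\text{for all }\psi\in D(\mathcal A_0^*).
\end{equation}
This is the dual form of $L^\infty$-admissibility~\cite{weiss} for inputs in the range of $K$, a notion known to govern input-to-state stability~\cite{jacob}. By the semigroup property, $[0,1]$ may be replaced by any interval $[0,\tau]$ with $\tau>0$.

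\begin{thm}\label{thm:pde}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $0<\delta<D_0$ and $0\le\kappa<\alpha$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal L_k(\delta,\kappa)$ is feasible for some $k$.
\item[(b)] There is $\eta>\kappa$ such that, for each $\delta_r>0$, \eqref{eq:est} holds with some $C_2$ for all $X_0\in D(\mathcal A_0)$ and all $D\in\mathcal D_\delta$ of class $\mathcal C^2$ with $|\dot D|\le\delta_r$.
\item[(c)] There are $\eta>\kappa$ and $C$ such that \eqref{eq:est} holds with $C_2=C(1+\delta_r)$ for all $\delta_r>0$, all $X_0\in\mathcal H$, and all $\delta_r$-Lipschitz $D\in\mathcal D_\delta$.
\end{enumerate}
When these statements hold, the following alternative occurs.
\begin{enumerate}
\item[(i)] If \eqref{eq:adm} holds, then \eqref{eq:est} holds with one pair $\eta>\kappa$, $C_2>0$ for all $X_0\in\mathcal H$ and all $D\in\mathcal D_\delta$.
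\item[(ii)] If \eqref{eq:adm} fails, there are $X_0\in D(\mathcal A_0)$ and $t_2>0$ such that $\|X(t_2)\|$ is unbounded over the $\mathcal C^\infty$ delays of $\mathcal D_\delta$. In particular, $C_2$ cannot be chosen independently of $\delta_r$.
\end{enumerate}
\end{thm}

For $\kappa=0$, statement (b) is the conclusion of the main infinite-dimensional theorem of~\cite{LPS}. By Theorems~\ref{thm:lmi} and~\ref{thm:exact}, it holds in particular when $\Xi(\delta,0)\prec0$ is feasible.

\begin{proof}
Clearly (c) implies (b). An eventually periodic $\mathcal C^\infty$ delay has a bounded derivative. So (b), applied with $X_0$ in the range of $\Pi$, gives statement (b) of Theorem~\ref{thm:exact}, and hence (a).

Assume (a). By Theorem~\ref{thm:exact}, \eqref{eq:cl}, and \eqref{eq:zphi}, there is $\eta\in(\kappa,\alpha)$ such that, for all $D\in\mathcal D_\delta$,
\begin{equation}\label{eq:fd}
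\|x(t)\|+\|u(t)\|+\|z(t)\|+\|\dot z(t)\|\le Ce^{-\eta t}\|X_0\|\quad\text{for almost every }t .
\end{equation}
This bounds $u$ and $\Pi X$. It remains to bound the integral $I(t)$ in \eqref{eq:weak} by $C_2e^{-\eta t}\|X_0\|\|\psi\|$ when $\Pi^*\psi=0$. For such $\psi$, we have $\|S^*(s)\psi\|\le Ce^{-\alpha s}\|\psi\|$. Recall that $\tilde u=K\zeta$, with $\zeta(t)=[\varphi z](t-D(t))$.

\emph{Proof of (c).} If $D$ is $\delta_r$-Lipschitz, then $\tilde u$ is Lipschitz, $\tilde u(0)=0$, and \eqref{eq:fd} gives $\|\tilde u(t)\|+\|\dot{\tilde u}(t)\|\le C(1+\delta_r)e^{-\eta t}\|X_0\|$. An integration by parts yields
\[
I(t)=\langle\mathcal J\tilde u(t),\psi\rangle+\int_0^t\langle\mathcal A\mathcal J\tilde u(s)-\mathcal J\dot{\tilde u}(s),S^*(t-s)\psi\rangle\diff s .
\]
Since $\eta<\alpha$, the required bound holds with $C_2=C(1+\delta_r)$.

\emph{Proof of (i).} Applying \eqref{eq:adm} to $S^*(j)\psi$ gives $\int_j^{j+1}\|K^*\mathcal CS^*(s)\psi\|\diff s\le Ce^{-\alpha j}\|\psi\|$. Hence, for every $D\in\mathcal D_\delta$,
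\[
|I(t)|\le\int_0^t\|\zeta(t-s)\|\,\|K^*\mathcal CS^*(s)\psi\|\diff s\le C\sum_{j\ge0}e^{-\eta(t-j)}e^{-\alpha j}\|X_0\|\|\psi\|\le Ce^{-\eta t}\|X_0\|\|\psi\| .
\]

\emph{Proof of (ii).} Let $\tau=D_0-\delta$ and $t_2=t_1+\tau$. Suppose that, for each $X_0$ in the range of $\Pi$, $\|X(t_2)\|$ is bounded over the $\mathcal C^\infty$ delays. We show that \eqref{eq:adm} holds. For fixed $\psi\in D(\mathcal A_0^*)$, the right side of \eqref{eq:weak} is continuous under almost everywhere convergence of the delays. The bound therefore extends to all $D\in\mathcal D_\delta$. We apply it to the delays used in \eqref{eq:probe} and subtract the solution with $\Omega=\emptyset$. For each $\xi'\in\K^n$, we obtain a constant $c(\xi')$ such that
\[
\Big|\int_\Omega\langle e^{Ms}\xi',K^*\mathcal CS^*(\tau-s)\psi\rangle\diff s\Big|\le c(\xi')\|\psi\|
\]
for all measurable $\Omega\subset[0,\tau]$ and all $\psi\in D(\mathcal A_0^*)$. Choosing $\Omega$ according to the signs of the real and imaginary parts of the integrand, we bound its $L^1$ norm by $4c(\xi')\|\psi\|$. We then let $\xi'$ run through a basis. As $e^{-Ms}$ is bounded on $[0,\tau]$, this gives \eqref{eq:adm} on $[0,\tau]$.
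\end{proof}

\begin{rem}\label{rem:sector}
Condition \eqref{eq:adm} follows from the sector condition of~\cite{LSP}. Indeed, let $\mathcal A_0$ be a Riesz spectral operator with eigenvalues $\lambda_i$ and adjoint eigenvectors $\psi_i$, and let $b_i=\mathcal C\psi_i$. The definition of $\mathcal C$ shows that the sequence $\|b_i\|/(1+|\lambda_i|)$ is square summable. If $|\lambda_i|\le-C\operatorname{Re}\lambda_i$ for large $i$, then for $\psi=\sum a_i\psi_i$,
\[
\int_0^1\|\mathcal CS^*(s)\psi\|\diff s\le C\sum_i|a_i|\frac{\|b_i\|}{1+|\lambda_i|}\le C\|\psi\| .
\]
Thus the reaction-diffusion equation of~\cite{LPS} is stabilized for all measurable delays with $\delta\le0.279$.
\end{rem}

\section{Illustrative example}\label{sec:ex}

Both cases of the alternative occur under the assumptions of~\cite{LPS}. On $\mathcal H=L^2(0,\pi;\mathbb C)$, consider the Schr\"odinger equation
\[
y_t=\ii y_{xx}-y+2\langle y,\phi\rangle\phi,
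\]
where $\phi$ is the first normalized eigenfunction of $\partial_x^2$ under the homogeneous form of the boundary conditions below. The operator $\mathcal A_0$ has an orthonormal basis of eigenvectors. Its first eigenvalue has real part $1$, and the others are of the form $-1-\ii j^2$ with distinct integers $j\ge1$. Assumption~\ref{as:1} holds with $n=1$ and $\alpha=1$, while the sector condition of~\cite{LSP} fails.

\emph{Neumann control:} $y_x(t,0)=\tilde u(t)$ and $y_x(t,\pi)=0$. Here $A=1$, $B\ne0$, and $|b_j|=\sqrt{2/\pi}$ for $j\ge1$. As the functions $e^{\ii j^2s}$ are orthogonal on $[0,2\pi]$, condition \eqref{eq:adm} holds. Take $BK=-2$ and $D_0=1$, so that $M=-1$ and $N=-2e$. By the bounded real lemma, $\Xi(\delta,0)\prec0$ is feasible if and only if $\sqrt\Lambda\,\delta|N|<1$. Theorem~\ref{thm:pde}(i) therefore gives exponential stability for all measurable delays with $\delta\le0.147$. The condition of~\cite{LPS} requires $\sqrt2\,\delta|N|<1$, so $\delta<0.131$, and applies to $\mathcal C^2$ delays with bounded derivative.

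\emph{Dirichlet control:} $y(t,0)=\tilde u(t)$ and $y(t,\pi)=0$. Here $|b_j|=j\sqrt{2/\pi}$ for $j\ge1$, and any stabilizing gain $K$ is nonzero. For the $j$-th eigenvector with $j\ge2$, the integral in \eqref{eq:adm} equals $(1-e^{-1})|K||b_j|$, which is unbounded in $j$. For small $\delta$, statements (a)--(c) of Theorem~\ref{thm:pde} hold, but so does case (ii). However small $\delta$ is, the overshoot cannot be bounded independently of the rate of variation of the delay.

\section{Conclusion}\label{sec:ccl}

The robust stability of constant-delay predictor feedback under time-varying input delays has been characterized by a sequence of LMIs, which cannot be reduced to a single LMI with polynomial data. The margin is the same for measurable delays and for smooth, eventually periodic ones. The exact $L^2$ gain of the delay operator provides a small LMI that improves the condition of~\cite{LPS} for every plant. For boundary control systems, the truncated model determines the margin, and $L^\infty$-admissibility decides whether the rate of variation of the delay matters. Finding an exact sequence of LMIs of moderate size remains open.

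\end{document}
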